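# Two-term silting complexes over preprojective algebras, by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kimura and Mizuno on two-term tilting complexes over a complete preprojective algebra of non-Dynkin type. A rigid two-term complex can be reflected at any vertex, and it remains rigid and two-term. This observation yields the two families indexed by the Coxeter group, their partial order, and the classification in affine type. A separate last section extends the classification to all connected non-Dynkin graphs.

## 1. Introduction

Let $K$ be an algebraically closed field, and let $\Delta$ be a finite connected graph without loops that is not Dynkin. Let $\Lambda$ be its complete preprojective algebra and $W$ its Coxeter group. We use the right weak order: $v\le w$ if $\ell(v^{-1}w)=\ell(w)-\ell(v)$.

Modules are left modules. We identify $\mathcal K=\mathsf K^{\rm b}(\mathsf{proj}\,\Lambda)$ with the category of perfect complexes. An object $T\in\mathcal K$ is

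- *two-term* if it is isomorphic to a complex of finitely generated projectives in degrees $-1,0$;
- *silting* (respectively *tilting*) if it generates $\mathcal K$ as a thick subcategory and $\operatorname{Hom}(T,T[k])=0$ for $k>0$ (respectively $k\neq0$);
- *basic* if it has no direct summand $X\oplus X$ with $X\ne0$.

For two-term silting complexes, the usual order is given by $T\ge U$ if $\operatorname{Hom}(T,U[1])=0$.

**Theorem A** (Kimura–Mizuno [KM, Theorem 1.1]). *There are basic two-term tilting complexes $P_w$ and $R_w$, for $w\in W$, with the following properties.*

(a) *All these complexes are pairwise non-isomorphic, and*
$$v\le w\iff P_v\ge P_w\iff R_v\le R_w .$$

(b) *If $\Delta$ is affine, every basic two-term silting complex is isomorphic to some $P_w$ or $R_w$, and every two-term silting complex is tilting.*

### Previous work

Iyama and Reiten [IR] classified the tilting modules of projective dimension at most one in affine type, where $\Lambda$ is finite over its centre. Buan, Iyama, Reiten and Scott [BIRS] constructed tilting ideals $I_w$ for all non-Dynkin graphs. The proof of Theorem A in [KM] uses:

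1. the results of [IR, BIRS] on the ideals $I_w$ and their partial order;
2. a Krull–Schmidt theorem for $\mathcal K$;
3. the theorem that the indecomposable summands of a basic silting object form a basis of $K_0(\mathcal K)$ [AI];
4. the theorems that $g$-vectors determine two-term silting complexes and that their cones do not overlap, which rest on an orbit argument adapted to infinite dimension [DIJ, Pl];
5. the alcove geometry of affine Weyl groups.

Later reduction theorems [Ki, vG] allow one to import the fourth ingredient from finite-dimensional algebras. Iyama and Wemyss [IW] develop the chamber picture for contracted preprojective algebras.

### What is new

Our proof uses none of these five results, and it does not use the centre of $\Lambda$. Its only substantial algebraic input is the classical projective resolution of a simple module. We prove part (a) from this input as well, without appealing to [BIRS].

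The method is to move an arbitrary complex by autoequivalences until it is concentrated in one degree. Lemma 3 shows that this can be done within two-term complexes, with each move dictated by the sign of one coordinate of the $g$-vector. Thus the classification reduces to a statement about integer vectors.

Theorem A is proved in Sections 2–4, and that proof works over any field. The method also gives the following result, which to my knowledge is new.

**Theorem B.** *The conclusion of Theorem A(b) holds for every connected non-Dynkin graph.*

This settles the two-term case of the question in [KM] whether every silting complex over $\Lambda$ is tilting. Its proof, in Section 5, uses a theorem of Crawley-Boevey that is not needed for Theorem A.

**Sources of ideas.** Lemma 1 is standard; compare [AI, Lemma 2.25]. The equivalence in Lemma 2 is from [IR, BIRS] and is a spherical twist; see [MY]. We reprove both lemmas. Choosing a reflection functor according to a sign is familiar for finite-dimensional modules [BK, SY]. Lemma 6 is the usual termination argument for the numbers game of Mozes [Mo].

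## 2. Standard facts

### The algebra

Number the vertices $1,\dots,n$. Choose an orientation $Q$ of $\Delta$, with double $\overline Q$, and compose paths like functions. The algebra
$$\Pi=K\overline Q\Big/\Big(\sum_{a\in Q_1}(aa^*-a^*a)\Big)$$
is graded by path length, and $\Lambda=\prod_{d\ge0}\Pi_d$. There is an anti-automorphism $*$ of $\Lambda$ that fixes the vertex idempotents $e_i$ and exchanges $a$ with $a^*$.

The radical of $\Lambda$ is $\mathfrak m=\prod_{d\ge1}\Pi_d$. Every finitely generated projective module is a direct sum of the modules $\Lambda_i=\Lambda e_i$, with unique multiplicities. Hence $K_0(\mathcal K)=\mathbb Z^n$, with standard basis $\varepsilon_i=[\Lambda_i]$. We call $[X]$ the *class*, or $g$-vector, of $X$. We always take two-term complexes to be *minimal*, meaning $d(T^{-1})\subseteq\mathfrak mT^0$. This is achieved by cancelling invertible matrix entries of $d$.

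Since $\Delta$ is not Dynkin, the simple module $S_i=\Lambda_i/\mathfrak m\Lambda_i$ has the Koszul resolution
$$0\to\Lambda_i\xrightarrow{(\cdot\,\pm a^*)}N_i\xrightarrow{(\cdot\,a)}\Lambda_i\to S_i\to0,
\qquad N_i=\bigoplus_{a:\,i\to j\text{ in }\overline Q}\Lambda_j .\tag{1}$$
The sign is $+$ exactly when $a\in Q_1$. For $\Pi$ this is classical [BGL, EE], and it passes to $\Lambda$ by taking the product of the graded pieces.

Apply $\operatorname{Hom}_\Lambda(-,\Lambda)$ to the three projective terms. Up to signs on the middle summands, the result is the same complex transported to right modules by $*$. Therefore
$$\operatorname{Hom}(S_i,\Lambda)=\operatorname{Ext}^1(S_i,\Lambda)=0,\qquad
\dim\operatorname{Ext}^2(S_i,\Lambda)=1=\dim\operatorname{Ext}^2(S_i,S_i),\tag{2}$$
where the last equality is read off directly from (1).

### The group

Let $m_{ij}$ be the number of edges between $i$ and $j$, and let $C=2\,\mathrm{Id}-(m_{ij})$. The group $W$ is infinite, and it acts on $\mathbb Z^n$ by
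$$s_i\theta=\theta-\theta_i\,C\varepsilon_i .$$
Put $\rho=(1,\dots,1)=[\Lambda]$. The coordinate $(w\rho)_i$ is the height of the root $w^{-1}\alpha_i$. So the basic sign rule for roots [BB, §4.2] reads
$$(w\rho)_i>0\ \text{ if }\ell(s_iw)>\ell(w),\qquad (w\rho)_i<0\ \text{ if }\ell(s_iw)<\ell(w).\tag{3}$$

It follows that *the vectors $\pm w\rho$ are pairwise distinct*. Indeed, $u\rho=\rho$ forces $u=1$ by (3). If $u\rho=-\rho$, then (3) and induction on $\ell(x)$ give $\ell(xu)=\ell(u)-\ell(x)$ for all $x\in W$. This is impossible because $W$ is infinite.

Finally, if $\Delta$ is affine, then $C$ is positive semidefinite, and its kernel is spanned by a vector $\delta$ with positive coordinates [Kac, Chapter 4].

## 3. Reflecting rigid complexes

Call $T\in\mathcal K$ *rigid* if it is two-term and $\operatorname{Hom}(T,T[1])=0$.

**Lemma 1.** *If $T,U$ are two-term and $\operatorname{Hom}(T,U[1])=0$, then no $\Lambda_i$ is a summand of both $T^{-1}$ and $U^0$. In particular, a rigid complex $T$ of class $\theta$ has*
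$$T^{-1}\cong\bigoplus_{\theta_i<0}\Lambda_i^{-\theta_i},\qquad T^0\cong\bigoplus_{\theta_i>0}\Lambda_i^{\theta_i}.$$

*Proof.* Every map $T^{-1}\to U^0$ is a chain map $T\to U[1]$, so it has the form $d_Uf+gd_T$. By minimality its image lies in $\mathfrak mU^0$. A common summand would give a map $T^{-1}\twoheadrightarrow\Lambda_i\hookrightarrow U^0$ without this property. ∎

Let $I_i=\Lambda(1-e_i)\Lambda$ and $F_i=I_i\otimes^{\mathbf L}_\Lambda-$. Since there are no loops, $\Lambda/I_i\cong S_i$, and $\Lambda_i$ is not a summand of $N_i$. By (1),
$$F_i\Lambda_j\cong\Lambda_j\quad(j\ne i),\qquad F_i\Lambda_i\cong\mathfrak m\Lambda_i\cong(\Lambda_i\to N_i)\ \text{ in degrees }-1,0.\tag{4}$$
Thus $F_i$ preserves $\mathcal K$ and acts on classes as $s_i$.

**Lemma 2.** *The functor $F_i$ is an autoequivalence of $\mathcal K$, and $F_i^{-1}\Lambda_i$ is a complex $N_i\to\Lambda_i$ in degrees $0,1$.*

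*Proof.* Write $I=I_i$ and $S=S_i$, and use the sequence $0\to I\to\Lambda\to S\to0$. The module $I$ is generated by $(1-e_i)I$, so $\operatorname{Hom}(I,S)=0$. Together with (2), this gives
$$\operatorname{Hom}(I,I)=\operatorname{Hom}(I,\Lambda)\cong\operatorname{Hom}(\Lambda,\Lambda),$$
where the isomorphism is restriction. Since $I$ has projective dimension at most one, there is also an exact sequence
$$0\to\operatorname{Ext}^1(I,I)\to\operatorname{Ext}^1(I,\Lambda)\to\operatorname{Ext}^1(I,S)\to0 .$$
The last two terms are $\operatorname{Ext}^2(S,\Lambda)$ and $\operatorname{Ext}^2(S,S)$. Both are one-dimensional, so $\operatorname{Ext}^1(I,I)=0$. Hence $F_i$ is bijective on $\operatorname{Hom}(\Lambda,\Lambda[k])$ for every $k$. As $\Lambda$ generates $\mathcal K$, the functor is fully faithful.

By (4) there is a triangle $\Lambda_i\to F_iN_i\to F_i\Lambda_i\to\Lambda_i[1]$. Its second map is $F_i(g)$ for some $g:N_i\to\Lambda_i$, so $\Lambda_i\cong F_i(\operatorname{cone}(g)[-1])$. The essential image of $F_i$ is thus a triangulated subcategory containing every $\Lambda_j$, and it equals $\mathcal K$. ∎

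The next lemma is the key step.

**Lemma 3.** *Let $T$ be rigid of class $\theta$. If $\theta_i\ge0$, then $F_iT$ is rigid. If $\theta_i\le0$, then $F_i^{-1}T$ is rigid. In either case the new class is $s_i\theta$.*

*Proof.* Only the two-term property needs checking. The complex $T$ is the cone of a map $T^{-1}\to T^0$ between projective modules placed in degree $0$.

If $\theta_i\ge0$, then $T^{-1}$ has no summand $\Lambda_i$. By (4), $F_i(T^{-1})$ lies in degree $0$ and $F_i(T^0)$ lies in degrees $-1,0$.

If $\theta_i\le0$, then $T^0$ has no summand $\Lambda_i$. By (4) and Lemma 2, $F_i^{-1}(T^{-1})$ lies in degrees $0,1$ and $F_i^{-1}(T^0)$ lies in degree $0$.

In both cases the cone lies in degrees $-1,0$. ∎

The choice between $F_i$ and $F_i^{-1}$ depends only on $\theta$. Applying Lemma 3 along any word for $w$ therefore gives the following statement.

> $(\star)$ For each $\theta\in\mathbb Z^n$ and $w\in W$ there is a triangle autoequivalence $G_{w,\theta}$ of $\mathcal K$ that acts on $\mathbb Z^n$ as $w$ and sends *every* rigid complex of class $\theta$ to a rigid complex.

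We fix one such functor for each pair $(w,\theta)$. No braid relations between the $F_i$ are needed.

Call $\eta\in\mathbb Z^n$ *one-signed* if its coordinates are all $\ge0$ or all $\le0$. Put $\Lambda(\eta)=\bigoplus_i\Lambda_i^{\eta_i}$ in the first case and $\Lambda(\eta)=\bigoplus_i\Lambda_i^{-\eta_i}[1]$ in the second.

**Corollary 4.** *If $\eta$ is one-signed and $w\in W$, then $G_{w,\eta}\Lambda(\eta)$ is the unique rigid complex of class $w\eta$, up to isomorphism.*

*Proof.* It is rigid of class $w\eta$ by $(\star)$. The single equivalence $G_{w^{-1},w\eta}$ sends every rigid complex of class $w\eta$ to a rigid complex of class $\eta$. By Lemma 1 the latter is $\Lambda(\eta)$. ∎

## 4. Proof of Theorem A

Define $P_w$ and $R_w$ to be the unique rigid complexes of classes $w\rho$ and $-w\rho$. They are images of $\Lambda$ and $\Lambda[1]$ under autoequivalences, so they are basic tilting complexes.

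### Part (a)

The complexes are pairwise non-isomorphic because their classes are distinct. We show by induction on $\ell(v)$ that the conditions
$$v\le w,\qquad P_v\ge P_w,\qquad R_w\ge R_v$$
are equivalent. If $v=1$, all three hold, since $P_1=\Lambda$ and $R_1=\Lambda[1]$. Otherwise choose $i$ with $\ell(s_iv)<\ell(v)$, so that $(v\rho)_i<0$.

Suppose that $\ell(s_iw)>\ell(w)$, so that $(w\rho)_i>0$. The second and third conditions fail by Lemma 1. The first also fails, since it would give $\ell(s_iw)\le\ell(s_iv)+\ell(v^{-1}w)<\ell(w)$.

Suppose that $\ell(s_iw)<\ell(w)$, so that $(w\rho)_i<0$. By Lemma 3 and uniqueness, $F_i^{-1}$ sends $(P_v,P_w)$ to $(P_{s_iv},P_{s_iw})$, and $F_i$ sends $(R_v,R_w)$ to $(R_{s_iv},R_{s_iw})$. Also $v\le w$ if and only if $s_iv\le s_iw$. So each condition is equivalent to the same condition for $(s_iv,s_iw)$, and induction applies. ∎

### Part (b)

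**Lemma 5.** *If $T$ is a two-term silting complex of class $\theta$, then the orbit $W\theta$ is infinite.*

*Proof.* For $X\in\mathcal K$, let $h(X)$ be the total dimension of the cohomology of $(\Lambda/\mathfrak m)\otimes_\Lambda X$. Write $\|\eta\|=\sum_i|\eta_i|$. Taking Euler characteristics at each vertex gives $h(X)\ge\|[X]\|$. By Lemma 1, equality holds when $X$ is rigid.

The function $h$ is invariant under shifts, additive on direct sums and subadditive on triangles. Hence the objects $X$ with
$$\sup_{w\in W}h(G_{w,\theta}X)<\infty$$
form a thick subcategory. If $W\theta$ is finite, this subcategory contains $T$, because $h(G_{w,\theta}T)=\|w\theta\|$. It then contains $\Lambda$. So the numbers $\|w\rho\|\le h(G_{w,\theta}\Lambda)$ are bounded. But the $w\rho$ are infinitely many distinct integer vectors, a contradiction. ∎

**Lemma 6.** *If $\Delta$ is affine, every infinite $W$-orbit in $\mathbb Z^n$ contains a one-signed vector.*

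*Proof.* We have $\operatorname{im}C=\delta^\perp$ and $\delta\cdot\rho>0$. So each $\eta\in\mathbb R^n$ can be written as $\eta=c\rho+Cx$, with $c\in\mathbb R$ unique and $x$ unique modulo $\mathbb R\delta$. Put $E(\eta)=x\cdot Cx\ge0$.

Since $s_i\eta=c\rho+C(x-\eta_i\varepsilon_i)$, the number $c$ is constant on each orbit, and
$$E(s_i\eta)=E(\eta)-2\eta_i(Cx)_i+2\eta_i^2=E(\eta)+2c\,\eta_i .$$

If $c=0$, the orbit lies in a level set of the positive definite form $E$ on $\operatorname{im}C$. It is then a bounded subset of $\mathbb Z^n$, hence finite. So $c\ne0$.

Whenever $c\eta_i<0$, applying $s_i$ lowers $E$ by at least $2|c|$. Since $E\ge0$, after finitely many such steps we have $c\eta_i\ge0$ for all $i$. ∎

*Proof of (b).* Let $T$ be a two-term silting complex. By Lemmas 5 and 6, $[T]=w\eta$ for some $w\in W$ and some one-signed $\eta$. By Corollary 4, $T\cong G_{w,\eta}\Lambda(\eta)$, so $\Lambda(\eta)$ generates $\mathcal K$.

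No coordinate $\eta_i$ is zero. Otherwise $(\Lambda/I_i)\otimes_\Lambda-$ would annihilate the generator $\Lambda(\eta)$ but not $\Lambda$. The generator $\Lambda(\eta)$ is concentrated in one degree, so it is tilting, and hence so is $T$. If $T$ is basic, then every $|\eta_i|$ equals $1$. Thus $\eta=\pm\rho$, and $T$ is $P_w$ or $R_w$. ∎

### The complexes are those of Kimura and Mizuno

Let $w=s_{i_1}\cdots s_{i_l}$ be a reduced expression. We check by induction on $l$ that $P_w$ is the minimal projective resolution of the ideal $I_w=I_{i_1}\cdots I_{i_l}$, which is the definition in [KM]. The case $l=0$ is clear.

Put $i=i_1$, $u=s_iw$ and $J=I_{i_2}\cdots I_{i_l}$, so that $P_u$ resolves $J$. By (3), $(u\rho)_i>0$. Hence $P_w\cong F_iJ$, and $\Lambda_i$ does not occur in degree $-1$ of $P_u$. The latter fact gives $(\Lambda/I_i)\otimes_\Lambda^{\mathbf L}J\cong J/I_iJ$. The triangle
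$$F_iJ\to J\to J/I_iJ\to F_iJ[1]$$
now shows that $P_w\cong I_iJ$, as required.

The anti-automorphism $*$ preserves each $I_i$. It therefore turns $P_w$ into the minimal projective resolution $Y$ of the right module $I_{w^{-1}}=I_{i_l}\cdots I_{i_1}$. By duality, $\operatorname{Hom}_{\Lambda^{\rm op}}(Y,\Lambda)[1]$ is rigid of class $-w\rho$, so it is $R_w$. This is the complex labelled $w^{-1}$ in the second family of [KM]. We label it $w$ so that both families are governed by the right weak order.

## 5. All non-Dynkin graphs

We now prove Theorem B. Assume that $\Delta$ is neither Dynkin nor affine, and consider the cone
$$\mathcal F=\{\beta\in\mathbb Q^n:\ \beta_i>0\text{ and }(C\beta)_i\le0\text{ for all }i\}.$$
We use two published facts.

- The cone $\mathcal F$ contains an integer vector $\gamma$ with $(C\gamma)_i<0$ for all $i$ [Kac, Theorem 4.3].
- Every integer vector in $\mathcal F$ whose coordinates are all at least $2$ is the dimension vector of a simple $\Pi$-module [CB, Theorems 1.2 and 8.1, with $\lambda=0$].

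For the second fact, the cited theorems say that a vector in the fundamental region is the dimension vector of a simple module, apart from three types of exception. In the first type the support is an affine graph. In the other two, some coordinate equals $1$. None of these occurs here.

**Lemma 7.** *If $T$ is a two-term silting complex of class $\theta$, then $\theta\cdot\beta\ne0$ for all $\beta\in\mathcal F$.*

*Proof.* After scaling, $\beta$ is the dimension vector of a simple $\Pi$-module $V$. The action $\pi:\Pi\to\operatorname{End}_K(V)$ is surjective by Burnside's theorem. Put $L=K((t))$, $V_L=V\otimes_KL$ and $A=\operatorname{End}_L(V_L)$. Then
$$\Lambda\to A,\qquad\sum_d x_d\mapsto\sum_d\pi(x_d)\,t^d\qquad(x_d\in\Pi_d)$$
is a ring homomorphism whose image spans $A$ over $L$.

Consider $T_A=A\otimes_\Lambda T$. The space $\operatorname{Hom}_A(T_A^{-1},T_A^0)$ is spanned over $L$ by maps induced from $\operatorname{Hom}_\Lambda(T^{-1},T^0)$. These are all null-homotopic as maps $T_A\to T_A[1]$, so $\operatorname{Hom}(T_A,T_A[1])=0$. Also $T_A\not\cong0$ in the homotopy category, because $T$ generates $\mathcal K$ and $A\otimes_\Lambda\Lambda\ne0$.

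Since $A$ is a matrix algebra over a field, $T_A\cong V_L^{\,p}[1]\oplus V_L^{\,q}$ for some $p,q\ge0$. By the previous paragraph, exactly one of $p$ and $q$ is nonzero. Finally, $A\otimes_\Lambda\Lambda_i\cong V_L^{\,\beta_i}$, so $\theta\cdot\beta=q-p\ne0$. ∎

*Proof of Theorem B.* Let $T$ be a two-term silting complex of class $\theta$. As in the proof of Theorem A(b), it suffices to find a one-signed vector in $W\theta$.

By $(\star)$, each $\eta\in W\theta$ is the class of a two-term silting complex. By Lemma 7, the function $\beta\mapsto\eta\cdot\beta$ has no zero on $\mathcal F$. Since $\mathcal F$ is closed under positive rational combinations, this function has constant sign on $\mathcal F$.

The sign is the same for $\eta$ and $s_i\eta$. To see this, put $\beta=\gamma-\tfrac12(C\gamma)_i\,\varepsilon_i$. Its coordinates are positive, $(C\beta)_i=0$, and
$$(C\beta)_j=(C\gamma)_j+\tfrac12m_{ij}(C\gamma)_i<0\qquad(j\ne i).$$
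So $\beta\in\mathcal F$ and $(s_i\eta)\cdot\beta=\eta\cdot\beta$. Hence one sign $\sigma\in\{\pm1\}$ serves for the whole orbit.

Choose $\eta\in W\theta$ minimizing the positive integer $\sigma\,\eta\cdot\gamma$. For each $i$,
$$0\le\sigma\,(s_i\eta-\eta)\cdot\gamma=-\sigma\,\eta_i\,(C\gamma)_i .$$
Since $(C\gamma)_i<0$, we get $\sigma\eta_i\ge0$ for all $i$. Thus $\eta$ is one-signed. ∎
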